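\documentclass[a4paper, 12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Thmint}{Theorem}
\renewcommand{\theThmint}{\Alph{Thmint}}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\Cs}{C$^\ast$}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}

\title[Prime AFD algebras from finite wreath products]{Prime approximately finite dimensional operator algebras from twisted wreath products of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Suzuki's theorem that there exist prime AFD type II$_1$ factors and tensorially prime simple unital AF-algebras in which every regular abelian $\ast$-subalgebra is finite dimensional. Our examples are twisted group algebras of locally finite groups, and their approximating matrix algebras are written down explicitly. The proof uses neither Connes's theorem on injective factors nor the perturbation argument of Farah--Katsura, and it works in every uncountable density character.
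\end{abstract}
\maketitle

\section{Introduction}\label{section:intro}
An increasing sequence of full matrix algebras with a common unit generates a tensor product of matrix algebras. Its limit therefore comes with many tensor decompositions and with a diagonal. For uncountable directed systems, both features can disappear completely. The aim of this paper is to give an elementary explanation of this phenomenon.

We call an infinite dimensional \Cs-algebra {\it AF} if a directed union of finite dimensional $\ast$-subalgebras is norm dense in it. We call an infinite dimensional von Neumann algebra {\it AFD} if such a union is strongly dense in it.

Assuming the continuum hypothesis, Farah--Hathaway--Katsura--Tikuisis \cite{FHKT} found a simple unital AF-algebra and an AFD type II$_1$ factor having only trivial central sequences. Suzuki \cite{Suz} removed the hypothesis and established much stronger rigidity. We reprove his main theorem (Corollaries 5.2 and 5.3 of \cite{Suz}), which is the case $\kappa=\aleph_1$ of the following.

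\begin{Thmint}[Corollaries \ref{Cor:AFD} and \ref{Cor:AF}]\label{Thmint:main}
Let $\kappa$ be an uncountable cardinal. In ZFC, the following algebras exist with density character $\kappa$.
\begin{enumerate}\upshape
\item A prime AFD type II$_1$ factor whose regular abelian $\ast$-subalgebras are all finite dimensional.
\item A tensorially prime simple unital AF-algebra, with a unique tracial state, whose regular abelian $\ast$-subalgebras are all finite dimensional.
\end{enumerate}
\end{Thmint}

The only earlier proof we know is that of \cite{Suz}. It iterates wreath products of torsion-free amenable groups along $\omega_1$, and applies Popa's orthogonality method \cite{Pop83} to the resulting chain of malnormal subgroups. Such a group supplies no finite dimensional approximations. These are obtained from Connes's theorem \cite{Con}, and are arranged into a directed system by adapting a transfinite perturbation argument of Farah--Katsura \cite{FK}, which is confined to $\aleph_1$. For the \Cs-algebra statement, a further maximality argument converts \Cs-algebraic normalizers into unitary ones (Proposition 2.2 of \cite{Suz}).

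We keep Suzuki's transfinite wreath products. We also keep his strategy, which goes back to \cite{Pop83}, of trapping normalizers in a proper member of the chain. Two changes make the three steps just described unnecessary. First, we iterate the {\it finite} group $\mathbb{Z}_2\oplus\mathbb{Z}_2$. The subgroups in the chain are then only almost malnormal, but this is enough for a short mixing argument which handles both kinds of normalizers at once. Second, we twist by the signs in the multiplication table of the Pauli matrices. The natural finite subgroups then span full matrix algebras, so approximate finite dimensionality, simplicity, and factoriality follow together. Apart from textbook facts, everything we need is proved below.

Locally finite iterated wreath products already occur in Section 6 of \cite{Suz}, where their non-commutative Bernoulli crossed products are used to exclude central sequences. Those algebras do contain Cartan subalgebras (Remark 6.5 of \cite{Suz}). The separate results of \cite{Suz} on such crossed products are not our subject here.

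\subsection*{Organization of the paper}
Section \ref{section:pre} fixes terminology and proves two lemmas on normalizers. Section \ref{section:iterated} constructs the groups, the cocycles, and the matrix algebras. Theorem \ref{Thmint:main} is deduced in Section \ref{section:prime}.

\section{Preliminaries}\label{section:pre}
For general facts on operator algebras, see \cite{BO}, \cite{KR}.

\subsection*{Notations}
\begin{itemize}
\item The letter $e$ is the neutral element of a group, and $\sharp S$ is the cardinality of a set $S$.
\item Given a faithful normal tracial state $\tau$, we write $\langle x,y\rangle:=\tau(y^\ast x)$ and $\|x\|_2:=\langle x,x\rangle^{1/2}$.
\item The density character is the least cardinality of a dense subset. We use the norm topology for \Cs-algebras and the $\sigma$-strong topology for von Neumann algebras.
\end{itemize}

\subsection{Tensorial primeness and regularity}
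We follow the conventions of \cite{Suz}. A von Neumann algebra is {\it prime} if it is not the tensor product of two von Neumann algebras neither of which is of type I. The same condition for \Cs-algebras and minimal tensor products defines {\it tensorial primeness}.

For a $\ast$-subalgebra $C$ of a \Cs-algebra $B$, put
\[N_B(C):=\{x\in B: xCx^\ast\subset C,\ x^\ast Cx\subset C\}.\]
We call $C$ {\it regular} in the \Cs-algebra $B$ if $N_B(C)$ generates $B$. We call $C$ {\it regular} in a von Neumann algebra $M$ if the unitaries $u\in M$ with $uCu^\ast=C$ generate $M$ as a von Neumann algebra. In neither case is $C$ required to contain the unit.

The next lemma adapts the argument of Lemma 2.1 in \cite{Suz} to normalizers which need not be unitary. Recall that {\it diffuse} means having no minimal projection.

\begin{Lem}\label{Lem:diffuse}
Let $D$ be a nonzero strongly closed abelian $\ast$-subalgebra of a type II$_1$ factor $M$ with $N_M(D)''=M$. Then $1\in D$, and $D$ is diffuse or finite dimensional.
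\end{Lem}
\begin{proof}
The set $S:=N_M(D)$ contains $D$ and is closed under adjoints and products. Hence a nonzero projection $r\in M$ with $(1-r)Sr=\{0\}$ commutes with $S$, and so equals $1$. This applies to the unit $p$ of $D$: for $x\in S$ we have $xpx^\ast\in D$, whence $(1-p)xp=0$. Thus $1\in D$.

Suppose that $D$ has a minimal projection $q$. Let $r$ be the sum of all minimal projections of $D$ of trace $\tau(q)$. These are mutually orthogonal, so the sum is finite. Let $f$ be one of them, and let $x\in S$ satisfy $xf\neq0$. Since $fx^\ast xf\in fDf=\mathbb{C}f$, the element $v:=xf/\|xf\|\in S$ satisfies $v^\ast v=f$. The projection $vv^\ast\in D$ has trace $\tau(q)$, and it is minimal because
\[vv^\ast Dvv^\ast\subset v(fDf)v^\ast=\mathbb{C}vv^\ast.\]
So $vv^\ast\leq r$, that is, $(1-r)xf=0$. Summing over $f$ gives $(1-r)Sr=\{0\}$. Therefore $r=1$ and $D$ is finite dimensional.
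\end{proof}

\subsection{Twisted group algebras}
By a {\it cocycle} on a discrete group $G$ we mean a map $c\colon G\times G\to\{\pm1\}$ with
\[c(g,h)c(gh,k)=c(h,k)c(g,hk),\qquad c(g,e)=c(e,g)=1.\]
The unitaries on $\ell^2(G)$ given by $u_g\delta_h:=c(g,h)\delta_{gh}$ satisfy $u_gu_h=c(g,h)u_{gh}$. They generate a \Cs-algebra ${\rm C}^\ast_{\rm r}(G,c)$ and a von Neumann algebra $L(G,c)$. The vector $\delta_e$ defines a faithful normal tracial state $\tau$ on $L(G,c)$, and $(u_g)_{g\in G}$ is an orthonormal basis for the associated inner product. In particular
\[\supp(x):=\{g\in G:\langle x,u_g\rangle\neq0\}\]
is countable for each $x\in L(G,c)$.

For a subgroup $H\subset G$, write $L(H,c):=\{u_h:h\in H\}''$. The trace preserving conditional expectation $E_H$ onto $L(H,c)$ is the orthogonal projection which deletes the coefficients outside $H$. Hence $x\in L(H,c)$ if and only if $\supp(x)\subset H$.

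\subsection{Popa's mixing argument}
A unitary $w$ is a {\it Haar unitary} if its powers are orthonormal. Every diffuse von Neumann algebra with a faithful normal tracial state contains one, as it contains a trace preserving copy of $L^\infty[0,1]$.

The following lemma is a variant of a well-known principle of Popa (\cite{Pop83}, and Theorem 3.1 of \cite{Pop06}). For almost malnormal subgroups and untwisted algebras, see Section 4 of Cameron--Fang--Mukherjee \cite{CFM}. We prove the form we need.

\begin{Lem}\label{Lem:mixing}
Let $c$ be a cocycle on $G$, and let $H$ be a subgroup such that $Hs\cap tH$ is finite for all $s,t\in G\setminus H$. Put $M:=L(G,c)$ and $N:=L(H,c)$, and let $w\in N$ be a Haar unitary. Suppose that $x\in M$, that $x^\ast x$ commutes with $w$, and that $xw^nx^\ast\in N$ for all $n\geq0$. Then $x\in N$. In particular, $\{w\}'\cap M\subset N$.
\end{Lem}
\begin{proof}
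Put $b_n:=xw^nx^\ast\in N$. We claim that
\begin{equation}\label{eq:mixing}
\lim_{n\to\infty}\langle b_ny,zw^n\rangle=0\qquad\text{for all }y,z\in\ker E_H.
\end{equation}
As $|\langle b_ny,zw^n\rangle|\leq\|x\|^2\|y\|_2\|z\|_2$, it suffices to treat $y=u_s$ and $z=u_t$ with $s,t\notin H$. In this case
\[\langle b_nu_s,u_tw^n\rangle=\sum_{g\in Hs\cap tH}\langle b_nu_s,u_g\rangle\langle u_g,u_tw^n\rangle.\]
The sum is finite. In each term the first factor is bounded, and the second tends to $0$ because $(u_tw^n)_n$ is orthonormal. This proves \eqref{eq:mixing}.

Now let $y:=x-E_H(x)$. Since $x^\ast x$ commutes with $w$, we have $b_nx=b_0xw^n$. Applying the $N$-bimodule map ${\rm id}-E_H$ gives $b_ny=b_0yw^n$. By \eqref{eq:mixing} with $z=b_0y$,
\[\|b_0y\|_2^2=\langle b_ny,b_0yw^n\rangle\longrightarrow0.\]
Thus $xx^\ast y=0$, so $x^\ast y=0$, and $\|y\|_2^2=\tau(x^\ast y)=0$. Hence $x\in N$.

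For the last assertion, apply this to the unitaries of $\{w\}'\cap M$, which span that algebra.
\end{proof}

\section{Twisted iterated wreath products and their basic properties}\label{section:iterated}
Set $K:=\mathbb{Z}_2\oplus\mathbb{Z}_2$. For a group $H$, let $V_H$ be the additive group of finitely supported functions $a=(a_1,a_2)\colon H\to K$, with the action $(ha)(t):=a(h^{-1}t)$. The wreath product $K\wr H$ is the set $V_H\times H$ with the multiplication
\[(a,g)(b,h):=(a+gb,gh).\]
We regard $V_H$ and $H$ as subgroups of it. The formula
\[\sigma(a,b):=(-1)^{\sum_{t\in H}a_2(t)b_1(t)}\]
defines an $H$-invariant bicharacter on $V_H$. Any cocycle $c$ on $H$ extends to a cocycle on $K\wr H$ by
\begin{equation}\label{eq:cocycle}
\tilde{c}\big((a,g),(b,h)\big):=\sigma(a,gb)\,c(g,h).
\end{equation}
Indeed, for a triple $(a,g),(b,h),(d,k)$, the contribution of $\sigma$ to either side of the cocycle identity is $\sigma(a,gb)\sigma(a,ghd)\sigma(b,hd)$.

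Fix an infinite ordinal $\lambda$. We define an increasing family $(G_\alpha,c_\alpha)_{\alpha\leq\lambda}$ by starting with the trivial group, setting
\[(G_{\alpha+1},c_{\alpha+1}):=(K\wr G_\alpha,\tilde{c}_\alpha),\]
and taking unions at limit ordinals. The underlying groups are iterated wreath products in the sense of \cite{Suz}. For the rest of the paper, put
\[(G,c):=(G_\lambda,c_\lambda),\quad A:={\rm C}^\ast_{\rm r}(G,c),\quad M:=L(G,c),\quad M_\alpha:=L(G_\alpha,c).\]

We first check that each $G_\alpha$ satisfies the hypothesis of Lemma \ref{Lem:mixing}. Compare Lemma 3.3 of \cite{Suz}, which treats torsion-free groups.

\begin{Lem}\label{Lem:finite}
For $\alpha<\lambda$ and $s,t\in G\setminus G_\alpha$, the set $G_\alpha s\cap tG_\alpha$ is finite.
\end{Lem}
\begin{proof}
If the set contains an element $r$, then $r\notin G_\alpha$ and the set equals $(G_\alpha\cap rG_\alpha r^{-1})r$. Take $\beta\geq\alpha$ with $r\in G_{\beta+1}\setminus G_\beta$, and write $r=(a,g)$, where $a\neq0$. Then
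\[rG_\beta r^{-1}=\{(a-ha,h):h\in G_\beta\}.\]
So every $h\in G_\beta\cap rG_\beta r^{-1}$ fixes $a$. It therefore preserves the support $T$ of $a$, which is finite and nonempty. Hence $G_\alpha\cap rG_\alpha r^{-1}$ lies in the finite set $TT^{-1}$.
\end{proof}

We next exhibit the matrix algebras. For $\alpha<\lambda$, let $K_\alpha\subset V_{G_\alpha}\subset G_{\alpha+1}$ be the copy of $K$ consisting of the functions supported in $\{e\}$. Together with $G_\alpha$ it generates $G_{\alpha+1}$, so the groups $K_\alpha$ generate $G$. For a finite subset $I\subset\lambda$, put
\[F_I:=\langle K_\alpha:\alpha\in I\rangle,\qquad A_I:=\spn\{u_g:g\in F_I\}.\]
Then $(A_I)_I$ is an increasing net of unital $\ast$-subalgebras with union $\spn\{u_g:g\in G\}$.

Finite groups having a simple twisted group algebra are known as groups of central type, and constructing them by extensions is a familiar theme; see \cite{Gag}, \cite{BG}. Here we only need the standard untwisting of an inner action.

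\begin{Lem}\label{Lem:matrix}
Each $F_I$ is finite, and each $A_I$ is a full matrix algebra.
\end{Lem}
\begin{proof}
We argue by induction on $\sharp I$, starting from $A_\emptyset=\mathbb{C}$. Let $\alpha:=\max I$, $J:=I\setminus\{\alpha\}$, and $F:=F_J\subset G_\alpha$. Then $F_I$ is the finite group $K\wr F$, where we identify $V_F$ with the functions in $V_{G_\alpha}$ supported in $F$.

For $t\in F$, let $X_t$ and $Z_t$ be the unitaries $u_a$ for which $a\in V_F$ is supported at $t$, with value $(1,0)$ and $(0,1)$ respectively. By \eqref{eq:cocycle},
\[X_t^2=Z_t^2=1,\quad X_tZ_t=-Z_tX_t,\quad u_gX_tu_g^\ast=X_{gt},\quad u_gZ_tu_g^\ast=Z_{gt}\]
for $g\in F$, and unitaries with different indices $t$ commute. Hence the $X_t$ and $Z_t$ generate an algebra $B\cong\bigotimes_F\mathbb{M}_2(\mathbb{C})$, in which they are the Pauli matrices of the $t$-th factor.

Let $p_g\in B$ be the unitary which permutes the factors of $\bigotimes_F\mathbb{C}^2$ according to left translation by $g\in F$. Then $p_gp_h=p_{gh}$, and $v_g:=p_g^\ast u_g$ commutes with $B$. Consequently
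\[p_{gh}v_gv_h=u_gu_h=c(g,h)p_{gh}v_{gh}.\]
So $u_g\mapsto v_g$ defines a unital $\ast$-homomorphism on the full matrix algebra $A_J$. Its image commutes with $B$, and together with $B$ it generates $A_I$. Therefore $A_I\cong B\otimes A_J$.
\end{proof}

\begin{Prop}\label{Prop:AF}
The algebra $A$ is a simple unital AF-algebra with a unique tracial state, and $M$ is an AFD type II$_1$ factor. Both have density character $\sharp\lambda$.
\end{Prop}
\begin{proof}
The directed union of the full matrix algebras $A_I$ is norm dense in $A$ and strongly dense in $M$. A unital $\ast$-homomorphism on $A$ is isometric on each $A_I$, hence on $A$, so $A$ is simple. Each $A_I$ has only one tracial state, so $\tau$ is the only tracial state on $A$ and the only normal one on $M$. As $\tau$ is faithful and $G$ is infinite, $M$ is a type II$_1$ factor.

The chain $(G_\alpha)_\alpha$ is strictly increasing and $G=\bigcup_IF_I$, so $\sharp G=\sharp\lambda$. The $\mathbb{Q}(i)$-span of the $u_g$ is dense in both algebras. No set of smaller cardinality is dense, because the $u_g$ are orthonormal.
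\end{proof}

\section{Tensorial primeness and absence of regular abelian subalgebras}\label{section:prime}
Let $\kappa$ be an uncountable cardinal. We now take $\lambda$ to be the ordinal sum $\kappa+\omega_1$. (For $\kappa=\aleph_1$, one can simply use $\lambda=\omega_1$.) What matters is that $\sharp\lambda=\kappa$ and that $\lambda$ is a limit ordinal in which every countable subset is bounded. Since supports are countable, it follows that
\begin{equation}\label{eq:cofinal}
\text{every countable subset of $M$ lies in $M_\alpha$ for some $\alpha<\lambda$.}
\end{equation}
Note also that $M_\alpha\neq M$ for $\alpha<\lambda$, and that Lemma \ref{Lem:mixing} applies to $M_\alpha\subset M$ by Lemma \ref{Lem:finite}. With these facts, the argument follows the pattern of \cite{Pop83} and of Proposition 5.1 in \cite{Suz}.

\begin{Prop}\label{Prop:rigid}
The factor $M$ has the following properties.
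\begin{enumerate}\upshape
\item If two commuting unital von Neumann subalgebras $P,Q$ generate $M$, then one of them is finite dimensional.
\item Every abelian $\ast$-subalgebra $C\subset M$ with $N_M(C)''=M$ is finite dimensional.
\end{enumerate}
\end{Prop}
\begin{proof}
(1): The centers of $P$ and $Q$ are central in $M$, so both are finite factors. If both are infinite dimensional, they are diffuse and contain Haar unitaries $w_1\in P$ and $w_2\in Q$. By \eqref{eq:cofinal}, there is $\alpha<\lambda$ with $w_1,w_2\in M_\alpha$. Lemma \ref{Lem:mixing} gives
\[P\subset\{w_2\}'\cap M\subset M_\alpha,\qquad Q\subset\{w_1\}'\cap M\subset M_\alpha.\]
This contradicts $M_\alpha\neq M$.

(2): Suppose that $C$ is infinite dimensional, and let $D$ be its strong closure. Multiplication is separately strongly continuous, so $N_M(C)\subset N_M(D)$. By Lemma \ref{Lem:diffuse}, $D$ is diffuse and contains $1$. Choose a Haar unitary $w\in D$ and $\alpha<\lambda$ with $w\in M_\alpha$. Since $D$ commutes with $w$, Lemma \ref{Lem:mixing} gives $D\subset M_\alpha$.

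Now let $x\in N_M(D)$. Then $x^\ast x\in D$ commutes with $w$, and $xw^nx^\ast\in D\subset M_\alpha$ for all $n\geq0$. Applying Lemma \ref{Lem:mixing} again, we get $x\in M_\alpha$. Hence $M=N_M(D)''\subset M_\alpha$, a contradiction.
\end{proof}

\begin{Cor}\label{Cor:AFD}
The algebra $M$ is a prime AFD type II$_1$ factor of density character $\kappa$, and its regular abelian $\ast$-subalgebras are all finite dimensional.
\end{Cor}
\begin{proof}
Combine Propositions \ref{Prop:AF} and \ref{Prop:rigid}, noting that $N_M(C)$ contains every unitary $u\in M$ with $uCu^\ast=C$.
\end{proof}

\begin{Cor}\label{Cor:AF}
The algebra $A$ is a tensorially prime simple unital AF-algebra of density character $\kappa$ with a unique tracial state, and its regular abelian $\ast$-subalgebras are all finite dimensional.
\end{Cor}
\begin{proof}
By Proposition \ref{Prop:AF}, only tensorial primeness and the last assertion remain. Suppose that $A\cong A_1\otimes A_2$. Since $A$ is unital, so are both factors, and we may view them as commuting unital subalgebras which generate $A$. Their strong closures commute and generate $M$. By Proposition \ref{Prop:rigid} (1), one of the factors is finite dimensional, hence of type I.

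If $C$ is a regular abelian $\ast$-subalgebra of $A$, then $N_M(C)''\supset N_A(C)''=A''=M$. By Proposition \ref{Prop:rigid} (2), $C$ is finite dimensional.
\end{proof}

This completes the proof of Theorem \ref{Thmint:main}.

\begin{Rem}
\begin{enumerate}
\item The argument of Theorem 6.1 in \cite{Suz} shows that $A$ and $M$ also have only trivial central sequences. Let $\alpha<\lambda$ and $s\in K_\alpha\setminus\{e\}$. The proof of Lemma \ref{Lem:finite}, with $T=\{e\}$, gives $G_\alpha\cap sG_\alpha s^{-1}=\{e\}$. Hence
\[x-\tau(x)1=E_{G_\alpha}(x-u_sxu_s^\ast)\qquad\text{for }x\in M_\alpha.\]
So $\|x-\tau(x)1\|\leq\|xu_s-u_sx\|$, and likewise for $\|\cdot\|_2$. By \eqref{eq:cofinal}, a single $s$ serves for all terms of any given sequence.
\item The twist is needed only for the \Cs-algebra. With the trivial cocycle, the formula in (1) shows that $L(G)$ is a factor. It is AFD because $G$ is locally finite, and the proof of Proposition \ref{Prop:rigid} applies unchanged. Thus, as in \cite{Suz}, the factor in Theorem \ref{Thmint:main} (1) can be taken to be the group factor of an amenable group.
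\end{enumerate}
\end{Rem}

\end{document}
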